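\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha'}
\newcommand{\bH}{\beta_H}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FD}{\mathcal{F}}
\newcommand{\zs}{\zeta^{*}}

\begin{document}

\begin{center}
{\large\bf OPEN AND CLOSED STRING FREE ENERGY IN HYPERBOLIC SPACE:\\
HIGH TEMPERATURE EXPANSION AT ARBITRARY CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The one-loop free energy of the open and closed bosonic string spectra on
$S^1\times H^N\times\mathbb{R}^{25-N}$, $N$ odd, is expanded at high
temperature, for arbitrary curvature and without cutoffs. For the open string
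the expansion is obtained to all orders and converges. It corrects the known
small curvature formula. For the closed string it is obtained with error
$O(\beta^{11-\epsilon})$. In both cases the coefficient of $T^2$ is independent
of the curvature and of the infrared regularization. For the closed string,
curvature also produces oscillating terms labelled by the nontrivial zeros of
the Riemann zeta function. We prove that these terms do not cancel. Their sum
has exact exponent $2-\Theta$ in $\beta$, where $\Theta$ is the supremum of the
real parts of the zeros.
\end{abstract}

\vspace{8mm}

Hyperbolic space enters the thermodynamics of horizons because Euclidean
Rindler space is conformal to $S^1\times H^N$. The local temperature is
unbounded near a horizon, so one is led to ask how strings behave on such a
space when $\beta=1/T\to0$. In flat space Atick and Witten argued that the
closed string free energy grows like $T^2$, as for a field in two dimensions
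\cite{AW}. Evidence for a similar law near a horizon was given in
Refs.~\cite{Dab,Emp}. Bytsenko, Odintsov and Zerbini summed the free energies of
scalar fields on $H^N$ over the open bosonic string spectrum \cite{BOZ}. Using an
infrared cutoff and a large curvature radius $a$, they obtained a $\beta^{-2}$
term, with corrections proportional to $a^{-2}\beta^{-2}$ and
$a^{-2}\beta^{-4}$. They expected closed strings to behave similarly.

More is known in flat space. The open string free energy was continued beyond
the Hagedorn temperature in Ref.~\cite{BEOZ} (see also \cite{BCVZ}), where a term
periodic in $T$ was found. With an ultraviolet cutoff it grows only like $T$
\cite{VM}. Tachyonic divergences can be treated by the $i\varepsilon$
prescription \cite{Mar,Wit,MW}, which has recently been used to follow closed
strings through the Hagedorn point \cite{BPS}. In curved backgrounds the later
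work known to us concerns mainly the Hagedorn temperature and its neighbourhood
\cite{MVZ,BCCC}. Zeros of the zeta function are known to govern horocycle
averages of modular functions \cite{Zag}, and through them the spectra of
tachyon-free strings \cite{ACER} and of conformal field theories \cite{BC}. The
theorems used there exclude the exponential growth responsible for a Hagedorn
temperature, and they do not ensure that the zeros have nonvanishing
coefficients.

In this letter we treat the model of Ref.~\cite{BOZ} without expanding in the
curvature. For the open string the result is the exact convergent series
(\ref{open}). For the closed string it is the expansion (\ref{closed}), together
with the sharp estimates (\ref{size}). As in Ref.~\cite{BOZ}, the model is
defined by the flat mass spectrum, with each state treated as a minimally
coupled scalar field.

We first fix the notation. Let $N=2J+1$, $1\le J\le12$. The flat factor
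$\mathbb{R}^{25-N}$ keeps the dimension critical, and the final formula of
Ref.~\cite{BOZ} refers to $N=25$. The heat kernel of the spatial section at
coincident points is $(4\pi t)^{-25/2}\kappa(t)$, where \cite{CH,BCVZ}
\begin{equation}
\kappa(t)=e^{-b^2t}P(t),\qquad b=\frac Ja,\qquad
P(t)=\sum_{i=1}^{J}\alpha_i\,\frac{\Gamma(i+\frac12)}{\Gamma(J+\frac12)}
\Big(\frac t{a^2}\Big)^{J-i},
\label{kappa}
\end{equation}
and $\prod_{i=0}^{J-1}(x+i^2)=\sum_i\alpha_ix^i$. The function
$\kappa(t)=\sum_j\kappa_jt^j$ is entire, with $\kappa_0=1$ and $\kappa_1=R/6$,
where $R=-N(N-1)/a^2$. We put $\D=P(-\partial/\partial b^2)$, holding the
coefficients of $P$ fixed, so that $\kappa=\D e^{-b^2t}$. The thermal free energy
per unit volume is
\begin{equation}
F(\beta)=-\frac1{(4\pi)^{13}}\sum_{r\ge1}\int_0^\infty\frac{dt}{t^{14}}\,
\kappa(t)\,e^{-r^2\beta^2/4t}\,\Tr e^{-tM^2}.
\label{F}
\end{equation}
Write $\eta(\tau)^{-24}=\sum_{n\ge-1}d_nq^n=q^{-1}+24+324q+\dots$, with
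$q=e^{2\pi i\tau}$. The trace equals $\sum d_ne^{-nt/\al}$ for the open string
and $\sum d_n^2e^{-4nt/\al}$ for the closed string. The inverse Hagedorn
temperature is $\bH=4\pi\sqrt{\al}$; our $\al$ is half that of Ref.~\cite{BOZ}.

Eq.~(\ref{F}) diverges at small $t$ if $\beta<\bH$, and at large $t$ unless $b^2$
lifts the tachyon. Both divergences come from exponentials $e^{Cy}$, where
$y\to\infty$ is the length of a tube or strip carrying a tachyon. We apply the
usual rule $M^2\to M^2-i0$ \cite{Mar,Wit,MW} in the following form. In each such
region, replace $e^{Cy}$ by $e^{\lambda Cy}$. Integrate for $\lambda<0$, taking
the twist angle first if there is one. Then continue to $\lambda=1$ through
$\Im\lambda>0$. The choice of the point where the tube begins is immaterial,
since moving it adds an entire function of $\lambda$ that vanishes at
$\lambda=1$. Absolutely convergent integrals are unchanged by the rule. We shall
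need
\begin{equation}
E_\nu(z)=\int_1^\infty\frac{dy}{y^\nu}\,e^{-zy}
=\Gamma(1-\nu)z^{\nu-1}+\sum_{l\ge0}\frac{(-z)^l}{l!\,(\nu-1-l)},
\label{Enu}
\end{equation}
where a negative argument always means $z-i0$. For $z\ne0$ this function is
entire in $\nu$. For $\nu>1$ it is continuous in $\Im z\le0$.

The infrared region can be dealt with at once. Poisson summation gives
\begin{equation}
\sum_{r\ge1}e^{-r^2\beta^2/4t}=-\frac12+\frac{\sqrt{\pi t}}\beta
+\frac{2\sqrt{\pi t}}\beta\sum_{l\ge1}e^{-p_l^2t},\qquad p_l=\frac{2\pi l}\beta .
\label{poisson}
\end{equation}
Insert this in the part $t>t_0$ of Eq.~(\ref{F}). The first two terms give finite
integrals, because $\deg P\le11$ and the tachyon therefore contributes only
functions $E_\nu$ with $\nu\ge5/2$. For small $\beta$ the last term converges at
$\lambda=1$. Hence
\begin{equation}
F\big|_{t>t_0}=\frac{\rm const}\beta+{\rm const}+O(e^{-C/\beta^2}),\qquad C>0.
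\label{IR}
\end{equation}
Thus an infrared cutoff would alter only the coefficients of $\beta^{-1}$ and
$\beta^0$, up to exponentially small terms.

Both expansions will contain the function
\begin{align}
h(\beta)&=\frac1{4\pi}\sum_{r\ge1}\int_0^\infty\frac{dt}{t^2}\,\kappa(t)\,
e^{-r^2\beta^2/4t}\nonumber\\
&=\frac{\D}{4\pi}\int_{\Re s=2}\frac{ds}{2\pi i}\,
\Gamma(s)\Gamma(s-1)\zeta(2s)\Big(\frac\beta2\Big)^{-2s}b^{2-2s}.
\label{hdef}
\end{align}
It is $\D$ applied to the pressure of a two-dimensional boson of mass $b$, whose
expansion is standard \cite{HW}. For $\beta b<2\pi$ the functional equation of
$\zeta$ allows the contour to be closed on the left. The poles are at
$s=1,\frac12,0,-1,-2,\dots$, and $\D(-b^2)^m/m!=\kappa_m$. This gives
\begin{equation}
h=\frac\pi{6\beta^2}+\frac{h_1}\beta+\frac{\kappa_1}{4\pi}\ln\beta+h_0
+\frac1{4\pi}\sum_{m\ge1}\frac{(2m)!}{m!}\,\zeta(2m+1)\,\kappa_{m+1}
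\Big(\frac\beta{4\pi}\Big)^{2m},
\label{h}
\end{equation}
with $h_1=-\frac12\D b$ and
$h_0=-\frac1{4\pi}\D\,[\,b^2(\ln\frac b{4\pi}+\gamma_E-\frac12)]$.

Consider now the open string. The modular transformation of $\eta$ gives
\begin{equation}
\Tr e^{-tM^2}=\Big(\frac t{2\pi\al}\Big)^{12}
\big[e^{\bH^2/4t}+24+\Xi(t)\big],\qquad
\Xi(t)=\sum_{n\ge1}d_ne^{-L_n^2/4t},
\label{modular}
\end{equation}
where $L_n=\sqrt n\,\bH$. Define
\begin{align}
G(L)&=\frac1{4\pi}\int_0^\infty\frac{dt}{t^2}\,\kappa(t)\,e^{-L^2/4t}
=\D\,\frac{bK_1(bL)}{\pi L},\nonumber\\
S(L)&=\sum_{r\ge1}G\big(\sqrt{r^2\beta^2+L^2}\,\big).
\end{align}
The constant in Eq.~(\ref{modular}) contributes $24h$ to
$-(8\pi^2\al)^{12}F$. The tachyon contributes $S(L)$ with $L^2=-\lambda\bH^2$, so
we need the limit $L\to-i\bH$ from $\Re L>0$. Use Eq.~(\ref{poisson}) and
$\int_0^\infty dt\,t^{-3/2}e^{-\omega^2t-L^2/4t}=2\sqrt\pi\,e^{-L\omega}/L$. For
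$L>0$ one finds
\begin{equation}
S(L)=-\frac{G(L)}2+\frac{\D e^{-Lb}}{2\beta L}
+\frac1{\beta L}\sum_{l\ge1}\D e^{-L\omega_l},\qquad
\omega_l=\sqrt{p_l^2+b^2}.
\label{S}
\end{equation}
Both sides are holomorphic in $\Re L>0$, so the identity holds there.

The last sum does not converge on the imaginary axis, and we rearrange it before
taking the limit. The function $e^{Lp}\,\D e^{-L\sqrt{p^2+b^2}}$ is entire in $L$
and holomorphic in $1/p$ for $|p|>b$. It therefore equals $\sum_je_j(L)p^{-j}$,
where $e_j=O(b_1^j)$ for every $b_1>b$, locally uniformly in $L$. Taylor's theorem
gives $\D e^{-L\sqrt{p^2+b^2}}=\sum_m\kappa_m(-\partial/\partial p^2)^me^{-Lp}$.
For $m\ge1$ the derivative is a Bessel function of half-integer order,
\[
\Big(-\frac\partial{\partial p^2}\Big)^me^{-Lp}
=e^{-Lp}\Big(\frac L{2p}\Big)^m\,
\sum_{i=0}^{m-1}\frac{(m-1+i)!}{i!\,(m-1-i)!}\,(2Lp)^{-i}.
\]
Collecting powers of $1/p$ we obtain $e_0=1$ and
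\begin{equation}
e_j(L)=\frac{(j-1)!}{2^j}\sum_{j/2<m\le j}
\frac{\kappa_m\,L^{2m-j}}{(j-m)!\,(2m-j-1)!},\qquad j\ge1.
\label{ej}
\end{equation}
If $p_1>b$, the sum over $l$ in Eq.~(\ref{S}) becomes
$\sum_je_j(L)(\beta/2\pi)^j\Li_j(e^{-2\pi L/\beta})$. The terms with $j\ge2$
converge uniformly up to $\Re L=0$, since $|\Li_j|\le\zeta(2)$. The terms $j=0,1$
are elementary, and they are continuous at $L=-i\bH$ unless $\bH/\beta$ is an
integer.

It remains to insert Eq.~(\ref{poisson}) in the integral containing $\Xi$. When
$p_1^2>1/\al$, the part with $l\ge1$ converges at $\lambda=1$. Its terms are
positive and may be integrated one by one. We have proved that, \emph{for every
curvature radius and every $\beta<2\pi\min(\sqrt{\al},1/b)$ with $\bH/\beta$ not
an integer,}
\begin{align}
-(8\pi^2\al)^{12}F_{\rm open}&=24\,h(\beta)+\frac{A_1}\beta+A_0\nonumber\\
&\quad+\frac i{\beta\bH}\sum_{j\ge0}e_j(-i\bH)\Big(\frac\beta{2\pi}\Big)^j
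\Li_j\big(e^{2\pi i\bH/\beta}\big)\nonumber\\
&\quad+\frac1\beta\sum_{n,l\ge1}\frac{d_n}{L_n}\,\D e^{-L_n\omega_l},
\label{open}
\end{align}
\emph{and all the series converge, including the one in Eq.~(\ref{h}).} The two
constants are
\begin{align}
A_1&=\frac{i\,\D e^{i\bH b}}{2\bH}
+\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,\kappa\,\Xi,\nonumber\\
A_0&=-\frac{G(-i\bH)}2-\frac1{8\pi}\int_0^\infty\frac{dt}{t^2}\,\kappa\,\Xi .
\end{align}
These integrals converge if $b^2\ge1/\al$. Otherwise they are defined by the rule
above. Since $d_n=O(e^{4\pi\sqrt n})$, the last line of Eq.~(\ref{open}) is
$O(\beta^{-1}e^{-2\pi\bH/\beta})$. The first terms are
\begin{align}
-(8\pi^2\al)^{12}F_{\rm open}&=\frac{4\pi}{\beta^2}
+\frac1\beta\Big[{\rm const}-\frac1{2\bH}\cot\frac{\pi\bH}\beta\Big]
+\frac R\pi\ln\beta\nonumber\\
&\quad-\frac R{24\pi}\ln\big(1-e^{2\pi i\bH/\beta}\big)+{\rm const}+O(\beta).
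\label{openlead}
\end{align}
The cotangent is the periodic term of Ref.~\cite{BEOZ}. Curvature adds a
logarithmic singularity at each of its poles $\beta=\bH/r$. The $T^2$ term
dominates whenever $\bH/\beta$ stays a fixed distance from the integers.

We turn to the closed string, where level matching prevents a formula like
(\ref{modular}). Put
\[
t=\pi\al y,\qquad u=\frac{\beta^2}{4\pi^2\al},\qquad
k(y)=\kappa(\pi\al y)=\sum_jk_jy^j .
\]
For $\tau=x+iy$, the function $\Phi(\tau)=y^{-12}|\eta(\tau)|^{-48}$ is modular
invariant, and $\int_0^1\Phi\,dx=y^{-12}\Tr e^{-tM^2}$. The region $y>1$ is covered
by Eq.~(\ref{IR}). We write the contribution of $y<1$ to $F$ as
$-(4\pi^2\al)^{-13}U(u)$.

The curvature can be separated from the modular problem by the identity
\[
k(y)=1+\int_0^\infty dv\,w(v)\,e^{-\pi v/y},\qquad
w(v)=\sum_{j\ge1}\frac{k_j\pi^jv^{j-1}}{(j-1)!}.
\]
As $k$ is entire, $w=O(e^{\epsilon v})$ for every $\epsilon>0$, even when each
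$k_j$ is replaced by $|k_j|$. It follows that
\begin{align}
U(u)&=\sum_{r\ge1}\Big[f(r^2u)+\int_0^\infty dv\,w(v)f(r^2u+v)\Big],\nonumber\\
f(u)&=\int_0^1\frac{dy}{y^2}\,e^{-\pi u/y}\int_0^1dx\,\Phi .
\label{U}
\end{align}

To apply our rule to $f$, we isolate the growth of $\Phi$ at all cusps with a
Poincar\'e series. (Such series are used for unphysical tachyons in
Ref.~\cite{AFP}.) Let
\begin{align}
\chi(\tau)&=\theta(y-1)\,y^{-12}\big(e^{4\pi y}+48\,e^{2\pi y}\cos2\pi x\big),
\nonumber\\
\Phi(\tau)&=\Phi_0(\tau)
+\sum_{\gamma\in\Gamma_\infty\backslash PSL(2,\mathbb{Z})}\chi(\gamma\tau),
\label{split}
\end{align}
where $\theta$ is the step function and $\Gamma_\infty$ is the group of integer
translations. The terms of the sum have disjoint supports. The $q$-expansion
shows that the invariant function $\Phi_0$ is $O(y^{-12})$ on the fundamental
domain $\FD$. Hence $g_0(y)=\int_0^1\Phi_0\,dx$ is bounded, and is $O(y^{-12})$ at
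infinity.

The cosets supported in $y<1$ are those with lower row $(c,d)$, $c\ge1$. We unfold
them as in Ref.~\cite{OT}. At fixed $d$ modulo $c$, the sum over $d$ extends the
$x$ integral to the real line. Take $\gamma\tau$ as the new variable and translate
it by the rational number $\gamma(\infty)$. The weight $e^{-\pi u/y}$ becomes
$e^{-\pi c^2u|\tau|^2/y}$. The sum over residues prime to $c$ multiplies the first
term of $\chi$ by the Euler function $\phi(c)$, and the second by the M\"obius
function $\mu(c)$. The twist integrals are Gaussian,
\[
\int_{-\infty}^\infty dx\,e^{-\pi u(x^2+y^2)/y}\cos2\pi mx
=\sqrt{y/u}\;e^{-\pi y(u+m^2/u)},\qquad m=0,1.
\]
Integrating next over $y>1$ and continuing in $\lambda$, we get
\begin{align}
f(u)&=\int_0^1\frac{dy}{y^2}\,e^{-\pi u/y}g_0(y)
+\sum_{c\ge1}\big[\phi(c)\psi_0(c^2u)+48\,\mu(c)\psi_1(c^2u)\big],\label{f}\\
\psi_0(u)&=u^{-1/2}E_{27/2}\big(\pi(u-4)\big),\qquad
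\psi_1(u)=u^{-1/2}E_{27/2}\big(\pi(u-1)^2/u\big).\nonumber
\end{align}
Both $\psi_0$ and $\psi_1$ are continuous and $O(u^{-1/2}e^{-\pi u})$. Since
$\phi(c)\le c$,
\begin{equation}
|f(u)|\le C\,u^{-1}e^{-\pi u/2},\qquad u>0.
\label{bound}
\end{equation}
With $u-4$ replaced by $u-4\lambda$, the same bound holds uniformly on bounded
subsets of $\Im\lambda\ge0$. This justifies exchanging the sums and the $v$ integral
with the $y$ integral and with the continuation. Thus Eqs.~(\ref{U}) and (\ref{f})
give $U$ at every temperature.

Next we take Mellin transforms, $\hat f(s)=\int_0^\infty u^{s-1}f(u)\,du$, with
$s=\sigma+i\xi$ and $\sigma>1$. Let $\zs(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z)$. This
function satisfies $\zs(z)=\zs(1-z)$, has simple poles at $0$ and $1$, and vanishes
exactly at the nontrivial zeros $\rho$ of $\zeta$. Put $Z(s)=\zeta(2s)\hat f(s)$.
Integrating $f(u+v)$ against $v^{j-1}/(j-1)!$ changes $\hat f(s)$ into
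$\Gamma(s)\hat f(s+j)/\Gamma(s+j)$. The sum over $j$ converges absolutely by
Eq.~(\ref{bound}), and so
\begin{equation}
\hat U(s)=\sum_{j\ge0}k_j\,\frac{\zs(2s)}{\zs(2s+2j)}\,Z(s+j).
\label{key}
\end{equation}
In flat space only $j=0$ occurs and the two zeta functions cancel. Curvature
spoils this cancellation.

We now determine the analytic properties of $Z$. For $\lambda<0$, direct
integration gives
$\hat\psi_0(s)=\pi^{1/2-s}\Gamma(s-\frac12)E_{13+s}(-4\pi\lambda)$. The uniform bound
extends this to $\lambda=1$. Using $\sum\phi(c)c^{-2s}=\zeta(2s-1)/\zeta(2s)$ and
$\sum\mu(c)c^{-2s}=1/\zeta(2s)$, we find
\begin{equation}
Z(s)=\zs(2s)\int_0^1dy\,y^{s-2}g_0+\zs(2s-1)E_{13+s}(-4\pi)+48\,\hat\psi_1(s).
\label{Z}
\end{equation}
We examine the three terms in turn.

For $1<\sigma\le7$, Rankin--Selberg unfolding \cite{Zag} turns the first term into
\begin{equation}
\int_{\FD}\frac{dx\,dy}{y^2}\,\Phi_0(\tau)\,E^*(\tau,s)
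-\zs(2s)\int_1^\infty dy\,y^{s-2}g_0,
\label{RS}
\end{equation}
where $E^*(\tau,s)=\zs(2s)\sum_\gamma(\Im\gamma\tau)^s$ is the completed Eisenstein
series. It has the classical representation
\[
E^*(\tau,s)=\frac1{2s(s-1)}+\frac12\int_1^\infty\frac{dv}v\,(v^s+v^{1-s})
\sum_{(m,n)\ne(0,0)}e^{-\pi v|m\tau+n|^2/y}.
\]
In the strip $-6\le\sigma\le7$ the last term is bounded by $2E^*(\tau,7)$, which is
$O(y^7)$ on $\FD$. So Eq.~(\ref{RS}) continues to this strip, with at most simple
poles at $s=0,\frac12,1$. The integral over $\FD$ is bounded for $|\xi|\ge1$. It is
exponentially small on the edge $\sigma=7$ because of the factor $\zs(2s)$, and on
the edge $\sigma=-6$ by the symmetry $s\to1-s$. By the Phragm\'en--Lindel\"of
theorem it decreases faster than any power of $|\xi|$ throughout the strip. The
other part of Eq.~(\ref{RS}) is exponentially small. So is the whole first term of
Eq.~(\ref{Z}) when $\sigma\ge7$.

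The second term has simple poles at $s=\frac12,1$ only. By Eq.~(\ref{Enu}) and the
reflection formula for $\Gamma$, it equals $(i-\cot\pi s)Y(s)$ plus a function that
is real for real $s$ and exponentially small at large $|\xi|$. Here
\begin{equation}
Y(s)=\frac{\pi\,(4\pi)^{12+s}\,\zs(2s-1)}{\Gamma(13+s)},\qquad
|Y(s)|\asymp|\xi|^{-27/2}\,|\zeta(2s-1)|\quad(|\xi|\ge1).
\label{Y}
\end{equation}

For the third term, Eq.~(\ref{Enu}) shows that $\psi_1$ is a smooth function plus a
smooth multiple of $|u-1|^{25}$. It therefore has $24$ continuous derivatives, which
decrease exponentially at both ends. Hence $\hat\psi_1$ is entire and
$O(|\xi|^{-24})$.

Altogether, $Z$ is meromorphic in $\sigma\ge-6$ with at most simple poles at
$0,\frac12,1$. For bounded $\sigma$ and $|\xi|\ge1$,
\begin{equation}
Z(s)=(i-\cot\pi s)\,Y(s)+O(|\xi|^{-24}),
\label{Zas}
\end{equation}
while $\Im Z=Y$ on the real axis. The residue at $s=1$ is $\Lambda/2$, where
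\begin{equation}
\Lambda=\int_{\FD}\frac{dx\,dy}{y^2}\,\Phi_0+E_{14}(-4\pi),\qquad
\Im\Lambda=\frac{\pi(4\pi)^{13}}{13!}.
\end{equation}
This is the flat torus integral $\int_{\FD}dx\,dy\,y^{-14}|\eta|^{-48}$ with the
$i\varepsilon$ prescription. Its published value is $\Lambda\approx29399+98310\,i$
\cite{Mar,MW}.

We can now move the contour in $U(u)=\frac1{2\pi i}\int\hat U(s)u^{-s}ds$ from
$\sigma=2$ to $\sigma_0=-(11-\epsilon)/2$, with $0<\epsilon<1$. Put
$\ell(x)=\max(0,\frac12-x)$. For bounded $x$ and large $|\xi|$ we use
\begin{equation}
\zeta(x+i\xi)=O\big(|\xi|^{\ell(x)+1/3}\big),\qquad
1/\zeta(x+i\xi)=O\big(|\xi|^{-\ell(x)+1/6}\big).
\label{zb}
\end{equation}
The first estimate follows from the convexity bound \cite{Tit}. The second holds
when $x$ keeps a positive distance from $[0,1]$, by the Euler product and the
functional equation. This covers the line $\sigma_0$, since each $2\sigma_0+2j$ is an
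odd integer plus $\epsilon$. Moreover, there are heights $T_n\to\infty$ such that
$1/\zeta(x+iT_n)=O(T_n^\delta)$ for every $\delta>0$, uniformly in $\frac12\le x\le2$
\cite{RaSa}. By the functional equation, the second estimate then holds for all
bounded $x$ at these heights. We take the horizontal sides of the contour at
$2\xi=\pm T_n$.

On these sides and on the two vertical lines, the terms of Eq.~(\ref{key}) are
bounded as follows. The term $j=0$ is $O(|\xi|^{-1-\epsilon})$, because
$\zeta(2s-1)=O(|\xi|^{3/2-2\sigma_0})$. For $1\le j\le12$, Eqs.~(\ref{Y}), (\ref{Zas})
and (\ref{zb}) give a power of $|\xi|$ with exponent
\[
-j+\ell(2\sigma)-\ell(2\sigma+2j)+\ell(2\sigma+2j-1)-\tfrac{27}2+\tfrac56
\;\le\;-j-\tfrac16 .
\]
Here we used $\ell(2\sigma)\le\frac{23}2$ and $\ell(x-1)-\ell(x)\le1$. For $j\ge13$,
Eq.~(\ref{bound}) gives $|\hat f(s+j)|\le C(2/\pi)^j\Gamma(\sigma+j-1)$. The $j$th
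term is then at most
\[
C\,2^j|k_j|\,\frac{|\zeta(2s)|}{|s(s+1)\cdots(s+12)|}
=O\big(2^j|k_j|\,|\xi|^{-3/2}\big),
\]
and $\sum2^j|k_j|$ converges. The inversion formula is therefore valid, the
horizontal integrals tend to zero, and the line $\sigma_0$ contributes
$O(\beta^{11-\epsilon})$.

The poles crossed can be read from Eq.~(\ref{key}). The ratio $Z(s)/\zs(2s)$ is
regular at $0$ and $\frac12$. It has a pole at $s=1$ with residue $3\Lambda/\pi$, and
its other poles are among the points $\rho/2$. The simple poles of $\hat U$ at
$s=1-j$, $j=0,2,\dots,6$, give $\frac{3\Lambda}\pi k_j\zs(2-2j)u^{j-1}$. The double pole
at $s=0$ gives $\frac{3\Lambda}{2\pi}k_1\ln u$ plus a constant, and $s=\frac12$ gives a
multiple of $\beta^{-1}$. Now $\zs(2)=\pi/6$ and
$\zs(-2m)=(2m)!\,\zeta(2m+1)/(4^m\pi^mm!)$. Comparison with Eq.~(\ref{h}) shows that
these residues reproduce $12\pi\al\Lambda\,h(\beta)$ through order $\beta^{10}$, apart
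from the coefficients of $\beta^{-1}$ and $\beta^0$. Adding Eq.~(\ref{IR}), we conclude
that \emph{for every curvature radius there are constants $B_1,B_0$ such that, as
$\beta\to0$,}
\begin{align}
F_{\rm closed}&=-\frac{3\Lambda}{\pi(4\pi^2\al)^{12}}\,h(\beta)
+\frac{B_1}\beta+B_0-\frac{\E(\beta)}{(4\pi^2\al)^{13}},\nonumber\\
\E(\beta)&=\sum_{j=1}^5(\pi\al)^j\kappa_j\sum_\rho\,\Res_{s=\rho/2}
\frac{\zs(2s-2j)\,Z(s)}{\zs(2s)}\,u^{j-s}+O(\beta^{11-\epsilon}).
\label{closed}
\end{align}
The sum over zeros means the limit of the sums over $|\Im\rho|<T_n$. A simple zero
contributes a multiple of $a^{-2j}\beta^{2j-\rho}$, which oscillates in $\ln\beta$.

We must still show that these terms are present, since $Z$ might vanish at the
points $\rho/2$. Let $\Theta=\sup\Re\rho$, so that $\frac12\le\Theta\le1$. We claim
that \emph{for every finite $a$ and every $\epsilon>0$,}
\begin{equation}
\E=O(\beta^{2-\Theta-\epsilon}),\qquad
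\Im\E\ne O(\beta^{2-\Theta+\epsilon}),\qquad
\Re\E\ne O(\beta^{3/2+\epsilon}).
\label{size}
\end{equation}

For the upper bound, Littlewood's argument (Ref.~\cite{Tit}, \S14.2, applied to the
zero-free half-plane $x>\Theta$) gives $1/\zeta(x+i\xi)=O(|\xi|^{1/6})$ for
$x\ge\Theta+\epsilon$. We may therefore stop the contour at
$\sigma=-1+(\Theta+\epsilon)/2$, and the first estimate follows.

For the second statement, recall that the $k_j$ are real. The Mellin transform of
$\Im U$ is thus Eq.~(\ref{key}) with $Z$ replaced by $Y$. In $\sigma>-1$ only its term
$j=1$ can have non-real poles. At $s=\rho/2-1$ the denominator of this term vanishes,
while its numerator is a nonzero multiple of
\[
k_1\,\zs(\rho-2)\,\zs(\rho-1).
\]
This is not zero, because $k_1=\pi\al R/6$ and both arguments have negative real
part. So every zero gives a pole. Now suppose that $\Im\E=O(u^\delta)$ with
$0<\delta\le1$. Then $\Im U$ differs by $O(u^\delta)$ from a combination of $u^{-1}$,
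$u^{-1/2}$, $\ln u$ and $1$. Its Mellin transform can then have only real poles in
$\sigma>-\delta$. This forces $2\delta\le2-\Theta$, as claimed.

For the real part the same argument applies with $Z-iY$ in place of $Y$. Take
$\rho=\frac12+i\gamma$. Then $|\zeta(\rho-1)|\asymp|\gamma|$, and Eqs.~(\ref{Y}) and
(\ref{Zas}) give $|(Z-iY)(\rho/2)|\asymp|\gamma|^{-25/2}$ for large $|\gamma|$. By
Hardy's theorem there are infinitely many such zeros \cite{Tit}. The transform of
$\Re U$ therefore has non-real poles on $\sigma=-\frac34$. This completes the proof of
Eq.~(\ref{size}).

Several comments are in order. Apart from a multiple of $\beta^{-1}$, a constant and
the oscillating terms, both free energies begin in the same way:
\begin{equation}
-C\Big[\frac1{\beta^2}+\frac R{4\pi^2}\ln\beta+O(\beta^2)\Big],\quad
C_{\rm open}=\frac{4\pi}{(8\pi^2\al)^{12}},\quad
C_{\rm closed}=\frac\Lambda{2(4\pi^2\al)^{12}}.
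\end{equation}
This establishes the similarity expected in Ref.~\cite{BOZ}. It also shows that the
Atick--Witten coefficient receives no curvature correction in this model. The
oscillating terms, however, differ. They are periodic in $T$ for the open string and
oscillate in $\ln T$ for the closed string.

Eq.~(19) of Ref.~\cite{BOZ} contains a $\beta^{-4}$ term and a curvature correction
to the $\beta^{-2}$ coefficient. Neither occurs in the exact result (\ref{open}). The
poles at positive even integers used there generate the Laurent series of the tachyon
term. That series converges only for $\beta>\bH$, and its sum is of order $\beta^{-1}$
away from its poles. The $T^2$ term comes instead from the constant $24$ in
Eq.~(\ref{modular}), that is, from massless closed string exchange. It is produced at
proper times $t\sim\beta^2$, which explains why the ultraviolet cutoff of
Ref.~\cite{VM} removes it.

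By Eq.~(\ref{size}), the bound $\E=O(\beta^{3/2-\epsilon})$ for all $\epsilon>0$ is
equivalent to the Riemann hypothesis. The zero-free half-plane announced in
Ref.~\cite{QRH} gives $\Theta\le\frac78$. A proof of the full hypothesis was announced
in November 2026 (see the account in Ref.~\cite{RH}), and it makes $\frac32$ the exact
exponent of both $\Re\E$ and $\Im\E$. We have not examined these proofs, and none of
our derivations depends on them.

Finally, our results concern the sum over fields (\ref{F}). The space
$S^1\times H^N\times\mathbb{R}^{25-N}$ does not solve the string equations of motion,
and we have not included spin couplings or curvature corrections to the spectrum.
Eq.~(\ref{key}) shows that the zeros appear because the factor $\kappa$ breaks modular
invariance, so we do not claim that they survive in an exact string background. As in
flat space, the one-loop function above the Hagedorn temperature need not describe a
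stable phase.

\end{document}
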